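\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Pow}{\mathscr{P}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tri}{|\kern-.9pt|\kern-.9pt|}
\newcommand{\trinorm}[1]{\tri #1\tri}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Dual strict convexity and unconditional bases]{Dual strict convexity and unconditional bases: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03; 46B26; 46B15}
\keywords{Strictly convex norm, unconditional basis, Gruenhage space, descriptive compact space}

\begin{abstract}
We give a short, self-contained proof of the theorem of Smith and
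Troyanski which determines when a Banach space with an unconditional
basis can be renormed so that its dual is strictly convex.
\end{abstract}

\maketitle

\section{Introduction}

A norm on a real Banach space is {\em strictly convex} if the midpoint
of two distinct unit vectors always has norm less than 1. A dual norm
is {\em $w^*$-LUR} if, for unit vectors $f$ and $f_n$, the condition
$\norm{f+f_n}\to 2$ forces $f_n\to f$ in the $w^*$-topology. Constant
sequences show that the second property implies the first.

Let $X$ have an unconditional basis, indexed by an arbitrary set
$\Gamma$. Smith and Troyanski \cite[Theorem 2.9]{st} proved that if
$X^*$ has an equivalent strictly convex dual norm, then it has an
equivalent $w^*$-LUR dual norm. They showed that this happens exactly
when the dual ball is a Gruenhage space, exactly when that ball is
descriptive, and exactly when the family of sets $A\subseteq\Gamma$
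with $\one{A}\in X^*$ carries a bounded, strictly increasing, lower
semicontinuous function $\rho$.

Their proof rests on several substantial renorming results: the
lattice theorem of Molt\'o, Orihuela, Troyanski and Zizler
\cite[Theorem 2.6]{motz}, Smith's theorem on Gruenhage compacta and
its extension by transfer \cite[Theorem 7 and Corollary 10]{smith},
and Raja's theorem on descriptive dual balls \cite[Theorem 1.3]{raja}.
Descriptiveness is reached through the theory of fragmentable and
semi-metrisable spaces \cite{rib,gru84}, followed by two stability
theorems \cite{hansell,or}. Smith's theorem was given a second proof
in \cite{ost}, and the subject is surveyed in \cite{survey}, but we
know of no earlier proof of the characterisation that does without
this machinery.

The proof below uses none of it. We obtain $\rho$ by averaging a
function of compact sets, which comes from covering numbers if the
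dual ball is Gruenhage, and from minimising the norm if the dual norm
is strictly convex. From $\rho$ we write down a $w^*$-LUR norm and a
$\sigma$-isolated network explicitly. Only compactness and textbook
facts about dual norms and Radon measures are needed.

Some of the devices are borrowed. The sets $W_j$ and the cells of
Lemma \ref{index} come from work of Gruenhage \cite{gru87} and Stegall
\cite[Proposition 7.4]{stegall}. Lemma \ref{average} is a relative of
the familiar averaging over signs. The functional $p$ in Lemma
\ref{renorm} is a homogeneous version of the convex closure of a set
function (see \cite[Section 3.1]{dughmi}). That squaring turns
monotonicity of a lattice norm into rotundity is a known principle
\cite{hkm,lee}. The gap between $\rho(A\setminus\{\gamma\})$ and
$\rho(A)$, on which Lemma \ref{network} depends, is already exploited
in \cite{st}.

Section \ref{main} contains the four lemmas, followed by the
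characterisation, Theorem \ref{charac}. In Section \ref{ex} the same
arguments are applied to adequate families.

\section{Increasing functions and dual norms}\label{main}

Throughout, $(e_\gamma)_{\gamma\in\Gamma}$ is a normalised
1-unconditional basis of $X$. We regard $f\in X^*$ as the function
$f(\gamma)=f(e_\gamma)$ on $\Gamma$. Then
$\norm{f}_\infty\le\norm{f}$, and $|g|\le|f|$ implies $g\in X^*$ and
$\norm{g}\le\norm{f}$. The unit ball $B$ of $X^*$ carries the
$w^*$-topology, which agrees on $B$ with the pointwise topology
$\tau_p$.

Identifying a set $A$ with its indicator function $\one{A}$, we give
the power set $\Pow$ of $\Gamma$ the compact topology $\tau_p$. Its
subspace
$$
\A=\{A\subseteq\Gamma : \one{A}\in X^*\}
$$
is denoted by $K_{\A}$ in \cite{st}. It contains all finite sets and
is stable under subsets and finite unions. We write $F\Subset A$ if
$F$ is a finite subset of $A$. Such sets $F$ converge to $A$, and the
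supersets of a finite set form an open subset of $\Pow$. Therefore a
function $\rho$ on a family stable under subsets is increasing and
lower semicontinuous if and only if
\begin{equation}\label{finite}
\rho(A)=\sup\{\rho(F) : F\Subset A\}\quad\text{for all }A.
\end{equation}
It is {\em strictly increasing} if $\rho(A')<\rho(A)$ whenever
$A'\subsetneq A$. We shall also use the monotone convergence theorem
for nets \cite[Proposition 7.12]{folland}: if $\mu$ is a positive
Radon measure on a compact space and $(h_i)$ is an upward directed
family of non-negative continuous functions, then
\begin{equation}\label{mct}
\int\sup_i h_i\,d\mu=\sup_i\int h_i\,d\mu.
\end{equation}

Let $K$ be a compact Hausdorff space. For a family $\U$ of sets, put
$\U(x)=\{U\in\U : x\in U\}$. The space $K$ is {\em Gruenhage} if it
has a sequence $(\U_n)$ of families of open sets such that, whenever
$x\ne y$, there is $n$ for which $\U_n(x)$ and $\U_n(y)$ are different
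and not both infinite. A family of sets is {\em isolated} if each
member lies in an open set that misses the other members, and
{\em $\sigma$-isolated} if it is a countable union of isolated
families. It is a {\em network} if every open set is a union of some
of its members. Finally, $K$ is {\em descriptive} if it has a
$\sigma$-isolated network.

A strictly convex dual norm attains its minimum over a non-empty
$w^*$-compact convex set at exactly one point. The next definition
retains as much of this as can be imitated in a Gruenhage space.

\begin{defn}\label{indexdef}
Let $\mathscr{C}$ be a family of compact subsets of $K$, stable under
intersections. An {\em index} on $\mathscr{C}$ is a decreasing
function $\theta:\mathscr{C}\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $\theta(\bigcap_i C_i)=\sup_i\theta(C_i)$ for every downward
directed family $(C_i)$ in $\mathscr{C}$;
\item[(b)] every non-empty $C\in\mathscr{C}$ contains a point $y$ such
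that $\theta(C')>\theta(C)$ for all non-empty $C'\in\mathscr{C}$ with
$C'\subseteq C\setminus\{y\}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{index}\leavevmode
\begin{enumerate}
\item[I.] If $X^*$ has an equivalent strictly convex dual norm, then
there is an index on the compact convex subsets of $B$.
\item[II.] If $K$ is a Gruenhage compact space, then there is an index
on the compact subsets of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(I). Scale the given norm $\trinorm{\cdot}$ to be at most 1 on $B$.
Put $\theta(C)=\min_{f\in C}\trinorm{f}$ and $\theta(\varnothing)=1$.
Property (a) holds because the balls of $\trinorm{\cdot}$ are
$w^*$-compact. In (b), take $y$ to be the unique minimiser.

(II). Enlarge the sequence $(\U_n)$ so that it includes the empty
family and the union of any two of its terms. Let $(W_j)_{j\ge1}$ list
the empty set and all finite unions of the open sets
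$\{x : \card\U_n(x)\ge k\}$. An {\em $(n,k)$-cell} is an intersection
of $k$ distinct members of $\U_n$; for $k=0$ this means $K$. Let
$N_{j,n,k}(C)$ be the least number of $(n,k)$-cells needed to cover
$C\setminus W_j$, or $\infty$ if there is no finite cover. Fix
positive numbers $a_{j,n,k}$ with sum 1 and set
$$
\theta(C)=\sum_{j,n,k}a_{j,n,k}\,2^{-N_{j,n,k}(C)}.
$$
This function is decreasing. If $(C_i)$ is downward directed, then an
open set containing $\bigcap_iC_i$ contains some $C_i$. Hence each
$N_{j,n,k}(C_i)$ eventually equals $N_{j,n,k}(\bigcap_iC_i)$, which
gives (a).

For (b), let $y$ minimise the lower semicontinuous function
$\sum_j2^{-j}\one{W_j}$ on $C$, and consider the compact set
$$
D=C\setminus\bigcup\{W_j : y\notin W_j\}.
$$
By minimality, every point of $D$ belongs to exactly the same sets
$W_j$ as $y$. So if $\U_n(y)$ is finite, say of cardinality $k$, then
$\card\U_n(x)=k$ for all $x\in D$, and each $x\in D$ lies in exactly
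one $(n,k)$-cell. These cells therefore cut $D$ into finitely many
non-empty, relatively clopen pieces. The piece containing $y$ is
$$
P_n=\{x\in D : \U_n(x)=\U_n(y)\}.
$$
The compact sets $P_n$, where $\U_n(y)$ is finite, form a downward
directed family. By the Gruenhage property, their intersection is
$\{y\}$.

Now let $C'\subseteq C\setminus\{y\}$ be compact. Some $P_n$ misses
$C'$. Let $k=\card\U_n(y)$, and let $l$ be the number of pieces into
which the $(n,k)$-cells cut $D$. Then $l-1$ cells cover $C'\cap D$.
The rest of $C'$ is compact and misses $D$, so it lies in a single
$W_j$ with $y\notin W_j$. Since $D\subseteq C\setminus W_j$, we have
$N_{j,n,k}(C')<l\le N_{j,n,k}(C)$, and so $\theta(C')>\theta(C)$.
\end{proof}

\begin{lem}\label{average}
If there is an index $\theta$ on the compact convex subsets of $B$,
then there is a strictly increasing, lower semicontinuous function
$\rho:\A\to[0,1]$.
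\end{lem}

\begin{proof}
Let $m$ be the Haar probability measure of the compact group
$(\Pow,\triangle)$. For $A,S\subseteq\Gamma$ and $n\ge1$, set
$$
C_n(A,S)=\{f\in B : nf=\one{S}\text{ on }A\},\qquad
\rho_n(A)=\int\theta(C_n(A,S))\,dm(S).
$$
By (a), the integrand is the directed supremum of the functions
$S\mapsto\theta(C_n(F,S))$, $F\Subset A$. These are continuous, as
they depend only on $S\cap F$. By \eqref{mct}, $\rho_n$ satisfies
\eqref{finite}.

Let $\gamma\in A\in\A$ and $n\ge\norm{\one{A}}$. Then
$n^{-1}\one{A\cap S}\in C_n(A,S)$ for every $S$. Thus $C_n(A,S)$ and
$C_n(A,S\triangle\{\gamma\})$ are disjoint non-empty subsets of
$C_n(A\setminus\{\gamma\},S)$. One of them misses the point given by
(b), so
$$
2\theta(C_n(A\setminus\{\gamma\},S))
<\theta(C_n(A,S))+\theta(C_n(A,S\triangle\{\gamma\})).
$$
Integration gives $\rho_n(A\setminus\{\gamma\})<\rho_n(A)$. Hence
$\rho=\sum_{n\ge1}2^{-n}\rho_n$ is as required.
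\end{proof}

The next two lemmas start from $\rho$, and are independent of each
other.

\begin{lem}\label{renorm}
If $\rho:\A\to[0,1]$ is strictly increasing and lower semicontinuous,
then $X^*$ has an equivalent $w^*$-LUR dual norm.
\end{lem}

\begin{proof}
Put $c(A)=1+\norm{\one{A}}+\rho(A)$ for $A\in\A$, and $c(A)=\infty$
for the other $A\in\Pow$. Given a positive Radon measure $\mu$ on
$\Pow$, write $\hat\mu(\gamma)=\mu\{A : \gamma\in A\}$. For
$u:\Gamma\to[0,\infty)$ and $f\in X^*$, define
$$
p(u)=\inf\Big\{\int c\,d\mu : \hat\mu\ge u\Big\},\qquad
\trinorm{f}^2=\norm{f}^2+p(f^2).
$$
Clearly $p$ is increasing and sublinear. We need three further
properties.

{\em The function $p$ is $\tau_p$-lower semicontinuous, and the
infimum is attained when finite.} The function $c$ satisfies
\eqref{finite} on $\Pow$, because $\rho$ does so on $\A$ and the balls
of $X^*$ are $\tau_p$-compact. Thus $c$ is the directed supremum of
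the continuous functions $A\mapsto c(A\cap F)$, $F\Subset\Gamma$. By
\eqref{mct}, the sets $\{\mu\ge0 : \int c\,d\mu\le t\}$ are
$w^*$-closed in $C(\Pow)^*$, and since $c\ge1$ they are compact. The
condition $\hat\mu\ge u$ is closed in the pair $(\mu,u)$, so both
assertions follow.

{\em We have $p(f^2)\le8\norm{f}^2$.} Let $\norm{f}=1$. For $k\ge1$,
the set $A_k=\{\gamma : |f(\gamma)|>2^{-k}\}$ satisfies
$\one{A_k}\le2^k|f|$, whence $c(A_k)\le2^{k+1}$. The measure
$\mu=\sum_{k\ge1}4^{1-k}\delta_{A_k}$ has $\hat\mu\ge f^2$ and
$\int c\,d\mu\le8$.

{\em If $u\le v$, $u\ne v$ and $p(v)<\infty$, then $p(u)<p(v)$.} Take
$\gamma$ with $u(\gamma)<v(\gamma)$. Let $\mu$ attain $p(v)$, and let
$\nu$ be its image under $A\mapsto A\setminus\{\gamma\}$. Since $\mu$
is concentrated on $\A$, where $c$ is strictly increasing, and
$\hat\mu(\gamma)>0$, we have $\int c\,d\nu<\int c\,d\mu$. With
$t=u(\gamma)/v(\gamma)<1$, the measure $t\mu+(1-t)\nu$ is admissible
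for $u$. Hence $p(u)<p(v)$.

It follows that $\trinorm{\cdot}^2$ is convex, even, homogeneous of
degree 2 and $w^*$-lower semicontinuous, and that
$\norm{\cdot}\le\trinorm{\cdot}\le3\norm{\cdot}$. So $\trinorm{\cdot}$
is an equivalent dual norm.

Suppose that $\trinorm{f}=\trinorm{f_n}=1$ and $\trinorm{f+f_n}\to2$.
Fix $\gamma$ and $\varepsilon$ with $0<\varepsilon\le|f(\gamma)|$. If
$|f_n(\gamma)-f(\gamma)|\ge\varepsilon$, then
$$
(f+f_n)^2=2f^2+2f_n^2-(f-f_n)^2
\le(2f^2-\varepsilon^2\one{\{\gamma\}})+2f_n^2,
$$
and therefore
$$
\trinorm{f+f_n}^2\le
4-\big(p(2f^2)-p(2f^2-\varepsilon^2\one{\{\gamma\}})\big).
$$
The right-hand side is a constant less than 4, so this occurs for only
finitely many $n$. Thus every $w^*$-cluster point $g$ of $(f_n)$
agrees with $f$ wherever $f$ is non-zero. If $g\ne f$, then
$g^2\ge f^2$ and $g^2\ne f^2$, so $\trinorm{g}>1$, contrary to lower
semicontinuity. By compactness, $f_n\to f$ in the $w^*$-topology.
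\end{proof}

\begin{lem}\label{network}
If $\rho:\A\to[0,1]$ is strictly increasing and lower semicontinuous,
then $B$ is descriptive.
\end{lem}

\begin{proof}
In this proof $q\ne0$ and $r$ are rational. For $f\in B$, the set
$A_q(f)=\{\gamma : f(\gamma)/q>1\}$ belongs to $\A$. A
{\em $(q,r)$-witness} for $f$ is a set $F\Subset A_q(f)$ with
$\rho(F)>r$. By \eqref{finite}, one exists if and only if
$\rho(A_q(f))>r$. Let $E_{q,r}(f)$ be the intersection of all
$(q,r)$-witnesses for $f$. If there are none, let $E_{q,r}(f)$ be the
symbol $\infty$, to which we assign cardinality $\infty$.

If $f$ has witnesses, then $E_{q,r}(f)$ is the intersection of
finitely many of them. These remain witnesses for all $g$ near $f$, so
$E_{q,r}(g)\subseteq E_{q,r}(f)$ for such $g$. Hence $E_{q,r}$ is
locally constant on each of the subspaces
$\{f : \card E_{q,r}(f)=k\}$, $0\le k\le\infty$. For a finite set $J$
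of pairs $(q,r)$, put $E_J=(E_{q,r})_{(q,r)\in J}$. The fibres of
$E_J$ on which the components have prescribed cardinalities form an
isolated family. So the fibres of all the maps $E_J$ form a
$\sigma$-isolated family, and we show that it is a network.

We claim that, given $f$, $q$ and $\gamma$, there is $J$ such that
every $g$ with $E_J(g)=E_J(f)$ satisfies
\begin{equation}\label{side}
\gamma\in A_q(g)\iff\gamma\in A_q(f).
\end{equation}
Write $A=A_q(f)$. If $\gamma\in A$, take $J=\{(q,r)\}$, where
$\rho(A\setminus\{\gamma\})<r<\rho(A)$. Then $f$ has witnesses and
they all contain $\gamma$, so
$\gamma\in E_{q,r}(f)=E_{q,r}(g)\subseteq A_q(g)$. If $\gamma\notin A$,
use \eqref{finite} to find $F\Subset A$ and $r$ with
$\rho(A)<r<\rho(F\cup\{\gamma\})$. Let $J$ consist of $(q,r)$ and the
pairs that the first case provides for the elements of $F$. Then
$F\subseteq A_q(g)$, while $g$, like $f$, has no $(q,r)$-witness.
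Hence $\gamma\notin A_q(g)$, and the claim is proved.

If $q<f(\gamma)<q'$, then \eqref{side} for $q$ and $q'$ gives
$q\le g(\gamma)\le q'$. Taking the union of finitely many sets $J$, we
see that every neighbourhood of $f$ contains the fibre through $f$ of
some $E_J$.
\end{proof}

We can now assemble the characterisation.

\begin{thm}[{Smith and Troyanski \cite[Theorem 2.9]{st}}]\label{charac}
For a Banach space $X$ with a normalised 1-unconditional basis, the
following statements are equivalent.
\begin{enumerate}
\item The dual ball $(B,w^*)$ is a Gruenhage compact space.
\item Some equivalent norm on $X$ has a strictly convex dual norm.
\item Some function $\rho:\A\to[0,1]$ is strictly increasing and
$\tau_p$-lower semicontinuous.
\item The dual ball $(B,w^*)$ is a descriptive compact space.
\item Some equivalent norm on $X$ has a $w^*$-LUR dual norm.
\end{enumerate}
\end{thm}

\begin{proof}
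By Lemmas \ref{index} and \ref{average}, each of (1) and (2) implies
(3). Lemma \ref{renorm} gives (3) $\Rightarrow$ (5), and (5)
$\Rightarrow$ (2) is trivial. Lemma \ref{network} gives (3)
$\Rightarrow$ (4).

The implication (4) $\Rightarrow$ (1) holds for any compact space $K$
\cite[Corollary 4]{smith}, by the following argument. Let
$\bigcup_n\mathscr{H}_n$ be a network, with each $\mathscr{H}_n$
isolated. For $H\in\mathscr{H}_n$, choose an open set
$U_{n,H}\supseteq H$ that misses the other members of $\mathscr{H}_n$.
Let $\U_n$ consist of these sets and
$R_n=K\setminus\overline{\bigcup\mathscr{H}_n}$. Given $x\ne y$, take
$n$ and $H\in\mathscr{H}_n$ with $x\in H$ and $y\notin\overline{H}$.
Then $\U_n(x)=\{U_{n,H}\}$. Either $y\notin U_{n,H}$, or
$y\in U_{n,H}\setminus\overline{H}\subseteq R_n$. In both cases
$\U_n(y)\ne\U_n(x)$.
\end{proof}

\section{An example}\label{ex}

A family $\mathscr{F}\subseteq\Pow$ is {\em adequate} if it is
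$\tau_p$-compact, contains the singletons and is stable under subsets.
The following fact is obtained in \cite[Theorem 2.5]{st} by renorming
an auxiliary Banach space, and \cite[Remark 2.6]{st} asks for a
direct, purely topological proof. Our lemmas give a direct proof in
which no Banach space appears, although it does use Haar measure.

\begin{example}
An adequate family $\mathscr{F}$ that is a Gruenhage space carries a
strictly increasing, lower semicontinuous function into $[0,1]$, and
is descriptive.
\end{example}

\begin{proof}
Lemma \ref{index} gives an index $\theta$ on the compact subsets of
$\mathscr{F}$. For $A\in\mathscr{F}$, set
$$
\rho(A)=\int\theta(\{A'\in\mathscr{F} : A'\cap A=S\cap A\})\,dm(S).
$$
The set inside the integral is non-empty, because $S\cap A$ belongs to
it. So the proof of Lemma \ref{average} shows that $\rho$ is strictly
increasing and lower semicontinuous.

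Now repeat the proof of Lemma \ref{network} for the functions
$\one{A}$, $A\in\mathscr{F}$, using only $q=\frac12$. There is one new
case in the proof of \eqref{side}, namely
$A\cup\{\gamma\}\notin\mathscr{F}$. Here compactness gives
$F\Subset A$ with $F\cup\{\gamma\}\notin\mathscr{F}$. No member of
$\mathscr{F}$ that includes $F$ can contain $\gamma$, so the pairs
provided for the elements of $F$ suffice.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dughmi} S.~Dughmi, \emph{Submodular functions: extensions,
distributions, and algorithms. A survey}, arXiv:0912.0322.

\bibitem{folland} G.~B.~Folland, \emph{Real analysis}, 2nd ed., Wiley,
New York, 1999.

\bibitem{gru84} G.~Gruenhage, \emph{Generalized metric spaces}, Handbook
of set-theoretic topology, North-Holland, Amsterdam, 1984, 423--501.

\bibitem{gru87} G.~Gruenhage, \emph{A note on Gul'ko compact spaces},
Proc. Amer. Math. Soc. \textbf{100} (1987), 371--376.

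\bibitem{hansell} R.~W.~Hansell, \emph{Descriptive sets and the topology
of nonseparable Banach spaces}, Serdica Math. J. \textbf{27} (2001),
1--66.

\bibitem{hkm} H.~Hudzik, A.~Kami\'nska and M.~Masty{\l}o,
\emph{Monotonicity and rotundity properties in Banach lattices}, Rocky
Mountain J. Math. \textbf{30} (2000), 933--950.

\bibitem{lee} H.~J.~Lee, \emph{Randomized series and geometry of Banach
spaces}, Taiwanese J. Math. \textbf{14} (2010), 1837--1848.

\bibitem{motz} A.~Molt\'o, J.~Orihuela, S.~Troyanski and V.~Zizler,
\emph{Strictly convex renormings}, J. London Math. Soc. (2)
\textbf{75} (2007), 647--658.

\bibitem{or} L.~Oncina and M.~Raja, \emph{Descriptive compact spaces and
renorming}, Studia Math. \textbf{165} (2004), 39--52.

\bibitem{ost} J.~Orihuela, R.~J.~Smith and S.~Troyanski, \emph{Strictly
convex norms and topology}, Proc. London Math. Soc. (3) \textbf{104}
(2012), 197--222.

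\bibitem{raja} M.~Raja, \emph{Weak$^*$ locally uniformly rotund norms and
descriptive compacta}, J. Funct. Anal. \textbf{197} (2003), 1--13.

\bibitem{rib} N.~K.~Ribarska, \emph{Internal characterization of
fragmentable spaces}, Mathematika \textbf{34} (1987), 243--257.

\bibitem{smith} R.~J.~Smith, \emph{Gruenhage compacta and strictly convex
dual norms}, J. Math. Anal. Appl. \textbf{350} (2009), 745--757.

\bibitem{survey} R.~J.~Smith, \emph{Gruenhage spaces and their influence
on Banach space renorming theory}, arXiv:2412.04401.

\bibitem{st} R.~J.~Smith and S.~Troyanski, \emph{Unconditional bases and
strictly convex dual renormings}, Bull. London Math. Soc. \textbf{41}
(2009), 831--840. Results are numbered here as in arXiv:0811.4685.

\bibitem{stegall} C.~Stegall, \emph{The topology of certain spaces of
measures}, Topology Appl. \textbf{41} (1991), 73--112.

\end{thebibliography}

\end{document}
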